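\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\PC}{\mathbf{PC}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Lower order terms of the pair correlation and the Grand Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ratios conjecture predicts the pair correlation of the zeros of $L$-functions, with all lower order terms and a square-root error. We show that this prediction, read as a statement about ordinates alone, implies the Riemann Hypothesis for every cuspidal automorphic $L$-function over $\mathbb{Q}$. For the zeta function it also implies the twin prime conjecture, in smoothed form with a square-root error, and its exponent $1/2$ cannot be lowered.
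\end{abstract}

\section{Introduction}

Write $\rho=\beta+i\gamma$ for a non-trivial zero of $\zeta(s)$, counted with multiplicity, and put $S(t)=\frac1\pi\arg\zeta(\frac12+it)$. Selberg \cite{S} found the leading term of $\int_0^T|S(t)|^2dt$. Under the Riemann Hypothesis ({\bf RH}), Goldston \cite{G} expressed the next term through Montgomery's pair correlation function \cite{M}. Chan \cite{C} obtained all the lower order terms from {\bf RH} and the case $\vartheta=1/2$ of the conjecture
\begin{equation}
\label{BK}
\begin{split}
\sum_{0<\gamma,\gamma'\le T}f(\gamma-\gamma')=\frac1{4\pi^2}\int_0^T\Bigl(&2\pi f(0)\ell(t)\\
&+\int_{\mathbb R}f(r)\bigl(\ell(t)^2+2\Re K(t,ir)\bigr)dr\Bigr)dt+O(T^{\vartheta+\epsilon}).
\end{split}
\end{equation}
Here $f$ is even, $\ell(t)=\log\frac t{2\pi}$, and
\begin{gather*}
K(t,\eta)=\Bigl(\frac{\zeta'}{\zeta}\Bigr)'(1+\eta)-\sum_p\Bigl(\frac{\log p}{p^{1+\eta}-1}\Bigr)^2+\Bigl(\frac t{2\pi}\Bigr)^{-\eta}\zeta(1-\eta)\zeta(1+\eta)A(\eta),\\
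A(\eta)=\prod_p\Bigl(1-\frac{(1-p^{-\eta})^2}{(p-1)^2}\Bigr).
\end{gather*}
The main term is due to Bogomolny and Keating \cite{BK1}. Conrey and Snaith \cite{CS} derived the formula from the ratios conjecture \cite{CFZ}, and there are analogues for other $L$-functions \cite{BK2,BKS}.

Such formulas are normally assumed on top of the relevant Riemann Hypothesis. But they involve only the ordinates, and make sense without it. Goldston, Lee, Schettler and Suriajaya \cite{GLSS} showed that Montgomery's conjecture, read in this way, puts almost all zeros of $\zeta(s)$ on the critical line. We shall show that the conjecture with its lower order terms leaves no exceptions, in any degree.

We first state the general conjecture. By an $L$-function we mean the standard $L$-function of a unitary cuspidal automorphic representation of $GL_d$ over $\mathbb Q$. For $d=1$ we take it to come from a primitive Dirichlet character, so $\zeta$ is included. If $L$ has degree $d$ and conductor $q$, write
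$$-\frac{L'}{L}(s)=\sum_n\frac{\Lambda_L(n)}{n^s},\qquad \ell_L(t)=\log q+d\log\frac t{2\pi},\qquad \overline L(s)=\overline{L(\overline s)},$$
and let $\gamma_L$ run over the ordinates of its non-trivial zeros. We only consider pairs $L,M$ which are equal or of which one is $\zeta$. With $d$ the larger of the two degrees, put
\begin{equation}
\label{K}
K_{L,M}(t,\eta)=\sum_n\frac{\Lambda_L(n)\overline{\Lambda_M(n)}}{n^{1+\eta}}+\Xi_{L,M}(\eta)\,t^{-d\eta}\qquad(0<\Re\eta<\tfrac12).
\end{equation}

For $d=1$, the function $\Xi_{L,M}$ is the one given by the Hardy--Littlewood singular series, as in \cite{BK1,BK2}. It is written out in (\ref{Xi}). For $d\ge2$ we allow \emph{any} function holomorphic in $0<\Re\eta<1/2$ and of polynomial growth in each closed substrip. The ratios conjecture predicts $\Xi_{L,M}=0$ if the degrees differ. For $L=M$ it predicts $((2\pi)^d/q)^\eta$ times the Rankin--Selberg values at $1\pm\eta$ times an Euler product \cite[Section 3]{BKS}. This is of the allowed kind whenever $L$ satisfies the Ramanujan conjecture, since the Euler factors are then $1+O(p^{-2+2\Re\eta})$.

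For $0<\delta\le1/2$, let $\mathcal A_\delta$ be the space of holomorphic functions on $|\Im r|<\delta$ for which all the norms $\|f\|_k=\sup(1+|r|)^k|f(r)|$ are finite.

\medskip

{\bf Conjecture $\PC_\vartheta(L,M)$.} \emph{For each fixed $\delta$, $f\in\mathcal A_\delta$ and $\epsilon>0$,}
\begin{equation}
\label{PC}
\begin{split}
\sum_{0<\gamma_L,\gamma_M\le T}f(\gamma_L-\gamma_M)=\frac1{4\pi^2}\int_1^T\!\!\int_{\mathbb R}\Bigl[&\ell_L(t)\ell_M(t)f(r)+f(r-ic)K_{L,M}(t,c+ir)\\
&+f(ic-r)K_{M,L}(t,c+ir)\Bigr]dr\,dt+O(T^{\vartheta+\epsilon}),
\end{split}
\end{equation}
\emph{where $0<c<\delta$. If $L=M$, then also}
\begin{equation}
\label{diag}
\#\{(\gamma_L,\gamma_L'):0<\gamma_L=\gamma_L'\le T\}=\frac1{2\pi}\int_1^T\ell_L(t)\,dt+O(T^{\vartheta+\epsilon}).
\end{equation}
\emph{The same statements hold for $\overline L,\overline M$, that is, for negative ordinates.}

\medskip

We write $\PC$ for $\PC_{1/2}$. No uniformity in $f$ is assumed. By Lemma \ref{lemma7}, $\PC_\vartheta(\zeta,\zeta)$ says exactly that (\ref{BK}) holds for the even functions in each $\mathcal A_\delta$ and for the indicator function of $\{0\}$. Our main result is

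\begin{thm}
\label{theorem1}
Let $L$ be an $L$-function of any degree. Assume $\PC(\zeta,\zeta)$, $\PC(L,\zeta)$ and $\PC(L,L)$. Then every non-trivial zero of $\zeta(s)$ and of $L(s)$ lies on the critical line.
\end{thm}

So the pair correlation conjecture, in this form, implies the Grand Riemann Hypothesis. The next two theorems contain Theorem \ref{theorem1} and show what each hypothesis contributes.

\begin{thm}
\label{theorem2}
Let $L\ne\zeta$ be an $L$-function.

{\rm(a)} If $\PC(L,L)$ holds, then $L(s)\ne0$ for $\Re s>3/4$.

{\rm(b)} Assume {\bf RH} for $\zeta$, and $\PC(L,\zeta)$. Assume also either $\PC(L,L)$, or that for some $\kappa<1/2$ there are $O(T^\kappa)$ non-trivial zeros of $L$ off the critical line with $|\gamma_L|\le T$. Then there are no such zeros.
\end{thm}

\begin{thm}
\label{theorem3}
Assume $\PC_\vartheta(\zeta,\zeta)$ with $0\le\vartheta<1$. Then $\zeta(s)\ne0$ for $\Re s>\vartheta$, so that $\vartheta\ge1/2$. Moreover, for each integer $h\ge1$ and each non-negative $V\in C_c^\infty(0,\infty)$,
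$$\sum_n\Lambda(n)\Lambda(n+h)V\Bigl(\frac nX\Bigr)=\mathfrak S(h)X\int_0^\infty V(u)\,du+O(X^{\vartheta+\epsilon}),$$
where $\mathfrak S(h)$ is the Hardy--Littlewood singular series.
\end{thm}

The hypothesis can also be put in terms of a second moment, namely the number variance studied by Berry \cite{Be}.

\begin{thm}
\label{theorem4}
Let $0\le\vartheta<1$. Suppose that for each $\epsilon>0$ there is a $C$ such that, uniformly for $h>0$ and $T\ge2$,
\begin{equation*}
\begin{split}
\int_0^T|S(t+h)-S(t)|^2dt={}&\frac1{2\pi^2}\int_0^T\Bigl(\pi h\ell(t)+\int_{-h}^h(h-|r|)\Re K(t,ir)\,dr\Bigr)dt\\
&+O\bigl(h(1+h)^CT^{\vartheta+\epsilon}\bigr).
\end{split}
\end{equation*}
Then the conclusions of Theorem \ref{theorem3} hold.
\end{thm}

It was known that other properties of the ordinates can control the real parts. Fujii \cite{F} characterized {\bf RH} by iterated integrals of $S(t)$. Under {\bf RH}, the Linnik--Sprind\v zuk theorem detects zeros of Dirichlet $L$-functions by exponential sums over zeta zeros (see \cite{Ba}). In a similar spirit, Bettin and Gonek \cite{BG} deduced {\bf RH} from a conjecture on mollified moments.

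Keating and Smith \cite{KS} recovered the twin prime conjecture from (\ref{BK}) by a formal inversion, and Theorem \ref{theorem3} makes that implication rigorous. Lee \cite{L}, and then Gou, Wang and Xu \cite{GWX} with a power saving, deduced the twin prime conjecture from a uniform ratios conjecture. Like us, Lee isolates one difference by the support of a test function and discards a square of favourable sign.

All four theorems are implications. We do not prove $\PC$, and our method gives no zero-free region from its leading term alone. In degree one there has been unconditional progress. The preprint \cite{O} gives the zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions, and a formally verified proof of {\bf RH} has been announced (see \cite[footnote 1]{Y}). We have not seen that proof, and we use neither result. If it is correct, it supersedes our deduction of {\bf RH} for $\zeta$, and $\PC(\zeta,\zeta)$ can be dropped from Theorem \ref{theorem1}. We know of no comparable result for general $L$-functions of higher degree.

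The idea of the proof is to apply the Goldston--Montgomery relation \cite{GM} between zeros and primes in short intervals to intervals of length less than one. With $\psi(y)=\sum_{n\le y}\Lambda(n)$ and $0<h<1$, it is elementary that
$$\int_0^X\bigl(\psi(y+h)-\psi(y)-h\bigr)^2dy=h\sum_{n\le X}\Lambda(n)^2-h^2X-2h^2\bigl(\psi(X)-X\bigr)+O(\log^2X).$$
The conjecture turns out to predict just the first two terms on the right. A sparse set of zeros off the line can, up to a small error, only increase the left side. This bounds $\psi(X)-X$ from above, and a one-sided bound suffices. For another $L$-function, the covariance with $\psi$ contains $\sum_{n\le X}\Lambda_L(n)$ linearly, because $\zeta$ has a pole.

\section{Explicit formulas}

We use the following standard facts (see \cite[Chapter 5]{IK} and \cite[Section 2]{RS}). Put $m_L=1$ if $L=\zeta$ and $m_L=0$ otherwise. Then $(s-1)^{m_L}L(s)$ is entire, and a functional equation relates $L(s)$ to $\overline L(1-s)$. The trivial zeros have real part less than $1/2$, and each vertical strip contains finitely many of them. The non-trivial zeros lie in $0\le\beta\le1$ and are symmetric under $\rho\mapsto1-\overline\rho$. The number with $0<\gamma_L\le T$ is
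\begin{equation}
\label{count}
\frac1{2\pi}\int_1^T\ell_L(t)\,dt+O(\log T).
\end{equation}
In particular $[t,t+1]$ contains $O(\log(|t|+2))$ ordinates. Finally, by Rankin--Selberg theory,
\begin{equation}
\label{RSbound}
\sum_{n\le x}|\Lambda_L(n)|^2\ll x^{1+\epsilon}.
\end{equation}

From now on $X$ is large, $0<\epsilon<1/10$ is fixed, and $\nu$ is an arbitrarily large constant. We fix a real $\phi\in C_c^\infty(\mathbb R)$ and a non-negative $V\in C_c^\infty(0,\infty)$. Implied constants may depend on $\epsilon,\nu,\phi,V$ and the $L$-functions. Write
$$\hat g(\xi)=\int_{\mathbb R}g(v)e^{i\xi v}dv,\qquad \tilde g(s)=\int_0^\infty g(u)u^{s-1}du,\qquad a=\int_{\mathbb R}\phi(v)\,dv,$$
and, for $y\asymp X$,
$$I_s(y)=\int\phi(v)(y+v)^{s-1}dv=y^{s-1}J_s(y).$$

\begin{lemma}
\label{lemma1}
For $s=\sigma+it$ with $|\sigma|\le2$, $y\asymp X$ and fixed $j\ge0$,
$$(y\partial_y)^jJ_s(y)\ll\Bigl(1+\frac{|t|}X\Bigr)^{-\nu},\qquad (y\partial_y)^j\Bigl(J_s(y)-\hat\phi\Bigl(\frac ty\Bigr)\Bigr)\ll\frac1X\Bigl(1+\frac{|t|}X\Bigr)^{-\nu}.$$
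\end{lemma}

Proof: Substitute $y+v=ye^{w/y}$. Then $J_s(y)=\hat\phi_z(\xi)$, where $z=1/y$, $\xi=t/y$ and
$$\phi_z(w)=\phi\Bigl(\frac{e^{zw}-1}{z}\Bigr)e^{\sigma zw}.$$
For $z$ in a neighbourhood of $0$, both $\phi_z$ and $(\phi_z-\phi)/z$ are smooth in $(z,w,\sigma)$ and vanish for $w$ outside a fixed interval. So their Fourier transforms, with all derivatives in $z$ and $\xi$, decrease rapidly in $\xi$. Since $y\partial_y$ acts as $-z\partial_z-\xi\partial_\xi$, the lemma follows.

\begin{lemma}
\label{lemma2}
Fix $b\in[1,2]$ such that $L$ has no zero on $\Re s=-b$. For $y\asymp X$,
$$\Psi_L(y):=\sum_n\Lambda_L(n)\phi(n-y)-m_La=-\sum_\rho I_\rho(y)+O\Bigl(\frac{\log X}X\Bigr),$$
where $\rho$ runs over all zeros of $L$ with $\Re\rho>-b$.
\end{lemma}

Proof: By Mellin inversion, the sum over $n$ is $-\frac1{2\pi i}\int_{(2)}\frac{L'}L(s)I_s(y)\,ds$. Move the line to $\Re s=-b$, as Lemma \ref{lemma1} permits. The residues give $m_La-\sum_\rho I_\rho(y)$. On the new line $L'/L\ll\log(|t|+2)$ by the functional equation, so the remaining integral is $O(X^{-b}\log X)$.

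\section{Some properties of $F(t,\eta)$}

Let $\Phi(h)=\int\phi(v)\phi(v+h)\,dv$ and $W=\hat\Phi=|\hat\phi|^2$. Both functions are even, and
\begin{equation}
\label{PhiW}
\int_0^\infty W(\xi)\,d\xi=\pi\Phi(0),\qquad 2\tilde\Phi(1)=a^2,\qquad \Gamma(\eta)\cos\Bigl(\frac{\pi\eta}2\Bigr)\tilde W(1-\eta)=\pi\tilde\Phi(\eta).
\end{equation}
The last identity, valid for $0<\Re\eta<1$, is the usual relation between the Mellin transforms of an even Schwartz function and of its Fourier transform. Define
$$\langle g_1,g_2\rangle=\int g_1(y)\overline{g_2(y)}\,V\Bigl(\frac yX\Bigr)dy,\qquad F(t,\eta)=\int y^{\eta-1}W\Bigl(\frac ty\Bigr)V\Bigl(\frac yX\Bigr)dy,$$
and put $\|g\|^2=\langle g,g\rangle$.

\begin{lemma}
\label{lemma3}
The function $F(t,\eta)$ is entire in $\eta$. For $|\Re\eta|\le1$, $t\ge0$ and $j=0,1$,
\begin{equation}
\label{F1}
\partial_t^jF(t,\eta)\ll X^{\Re\eta-j}(1+|\eta|)^{-\nu}(1+t/X)^{-\nu}.
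\end{equation}
Also, for $|c|\le1$, $x>0$ and $0<\Re\eta<1$,
\begin{align}
\int_{\mathbb R}F(t,c+ir)x^{-c-ir}dr&=2\pi W(t/x)V(x/X),\label{F2}\\
\int_0^\infty F(t,\eta)t^{-\eta}dt&=X\tilde V(1)\tilde W(1-\eta).\label{F3}
\end{align}
\end{lemma}

Proof: Repeated integration by parts in $\log y$ gives (\ref{F1}). Formula (\ref{F2}) is Mellin inversion. For (\ref{F3}), integrate over $t$ first.

\begin{lemma}
\label{lemma4}
Let $s=\sigma+it$ and $s'=\sigma'+it'$ with $|\sigma|,|\sigma'|\le2$, and put
$$\omega(t,t')=(1+|t-t'|)^{-\nu}\Bigl(1+\frac{|t|+|t'|}X\Bigr)^{-\nu}.$$
Then $\langle I_s,I_{s'}\rangle\ll X^{\sigma+\sigma'-1}\omega(t,t')$. If $\sigma=\sigma'=1/2$ and $\tau$ is either $t$ or $t'$, then
$$\langle I_s,I_{s'}\rangle=F(\tau,i(t-t'))+O(X^{-1}\omega(t,t')).$$
\end{lemma}

Proof: We have
$$\langle I_s,I_{s'}\rangle=\int y^{i(t-t')}\,y^{\sigma+\sigma'-1}J_s(y)\overline{J_{s'}(y)}\,V\Bigl(\frac yX\Bigr)\frac{dy}y.$$
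Integration by parts in $\log y$ and Lemma \ref{lemma1} give the first bound. When $\sigma=\sigma'=1/2$, they also let us replace $J_s\overline{J_{s'}}$ by $\hat\phi(t/y)\overline{\hat\phi(t'/y)}$ with error $O(X^{-1}\omega)$. By symmetry take $\tau=t$. The mean value theorem gives
$$(y\partial_y)^j\bigl(\hat\phi(t'/y)-\hat\phi(t/y)\bigr)\ll|t-t'|/X.$$
So replacing $\hat\phi(t'/y)$ by $\hat\phi(t/y)$ costs $O(X^{-1}(1+|t-t'|)^{-2\nu}(1+|t|/X)^{-\nu})$, which is again $O(X^{-1}\omega)$.

\section{Starting the proof of Theorem \ref{theorem1}}

We evaluate $\langle\Psi_L,\Psi_M\rangle$ in two ways. The first uses the following sums, which depend only on the ordinates:
\begin{gather*}
\Sigma(L,M)=\sum_{\gamma_L,\gamma_M>0}F\bigl(\max(\gamma_L,\gamma_M),\,i(\gamma_L-\gamma_M)\bigr),\\
R(L,M)=\Sigma(L,M)+\overline{\Sigma(\overline L,\overline M)}.
\end{gather*}
The sum of $\omega(\gamma_L,\gamma_M)$ over all pairs is $O(X\log^2X)$, and over pairs with $\gamma_L\gamma_M\le0$ it is $O(1)$. The ordinates of $\overline L$ are the negatives of those of $L$, and $F(-t,-ir)=\overline{F(t,ir)}$. Hence Lemma \ref{lemma4} gives
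\begin{equation}
\label{R}
\sum_{\gamma_L,\gamma_M}\langle I_{1/2+i\gamma_L},I_{1/2+i\gamma_M}\rangle=R(L,M)+O(\log^2X).
\end{equation}

Fix a finite set $\mathcal L$ of $L$-functions, and consider the zeros of its members which occur in Lemma \ref{lemma2}. Call such a zero \emph{exceptional} if it is off the critical line. Call it \emph{bad} if its ordinate is within $X^\epsilon$ of that of an exceptional zero of some member of $\mathcal L$, and \emph{good} otherwise. For $L\in\mathcal L$, let $G_L$ and $B_L$ be the sums of $I_\rho$ over the good and the bad zeros of $L$. Let $\Theta_L$ be the supremum of the real parts of the zeros of $L$.

\begin{lemma}
\label{lemma5}
Let $0\le\kappa<1$. Suppose that each member of $\mathcal L$ has $O(T^{\kappa+\epsilon})$ exceptional zeros with ordinate in $[-T,T]$. Then, for $L,M\in\mathcal L$,
\begin{equation}
\label{split}
\langle\Psi_L,\Psi_M\rangle=R(L,M)+\langle B_L,B_M\rangle+O(X^{\kappa+4\epsilon})
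\end{equation}
and
\begin{equation}
\label{BB}
\langle B_L,B_M\rangle\ll X^{\Theta_L+\Theta_M-1+\kappa+4\epsilon}.
\end{equation}
\end{lemma}

Proof: For $U\ge X$ there are $O(U^{\kappa+\epsilon}X^\epsilon\log U)$ bad zeros with ordinate in $[-U,U]$. Therefore
\begin{equation}
\label{badsum}
\sum_{\rho\ \mathrm{bad}}\ \sum_{\rho'}\omega(\gamma,\gamma')\ll\sum_{\rho\ \mathrm{bad}}\Bigl(1+\frac{|\gamma|}X\Bigr)^{-\nu}\log(|\gamma|+2)\ll X^{\kappa+4\epsilon}.
\end{equation}
With Lemma \ref{lemma4}, this proves (\ref{BB}).

By (\ref{RSbound}), $\|\Psi_L\|^2\ll X^{1+\epsilon}$. The error term of Lemma \ref{lemma2} has norm $O(X^{-1/2}\log X)$, so
$$\langle\Psi_L,\Psi_M\rangle=\langle G_L+B_L,\,G_M+B_M\rangle+O(X^\epsilon).$$
Good zeros are on the critical line. Thus $\langle G_L,G_M\rangle$ is the sum (\ref{R}) with the terms involving a bad zero removed. By Lemma \ref{lemma4} and (\ref{badsum}), it equals $R(L,M)+O(X^{\kappa+4\epsilon})$.

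In $\langle B_L,G_M\rangle$, the bad zeros on the critical line contribute $O(X^{\kappa+4\epsilon})$ for the same reason. An exceptional zero and a good zero have ordinates more than $X^\epsilon$ apart. So the exceptional zeros contribute
$$\ll X\sum_{|\gamma-\gamma'|>X^\epsilon}\omega(\gamma,\gamma')\ll1$$
if $\nu$ is large enough. The term $\langle G_L,B_M\rangle$ is treated in the same way, and (\ref{split}) follows.

\bigskip

The second evaluation uses the primes. Put
$$C_{L,M}(h)=\sum_n\Lambda_L(n+h)\overline{\Lambda_M(n)}\,V\Bigl(\frac nX\Bigr),\qquad E_L=\sum_n\Lambda_L(n)V\Bigl(\frac nX\Bigr)-m_LX\tilde V(1).$$

\begin{lemma}
\label{lemma6}
We have $\langle\Psi_L,1\rangle=aE_L+O(X^\epsilon)$ and
$$\langle\Psi_L,\Psi_M\rangle=\sum_{h\in\mathbb Z}\Phi(h)C_{L,M}(h)-a^2\bigl(m_ME_L+m_L\overline{E_M}+m_Lm_MX\tilde V(1)\bigr)+O(X^\epsilon).$$
\end{lemma}

Proof: Expand the products and use
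\begin{align*}
\int\phi(n-y)V(y/X)\,dy&=aV(n/X)+O(1/X),\\
\int\phi(n+h-y)\phi(n-y)V(y/X)\,dy&=\Phi(h)V(n/X)+O(1/X).
\end{align*}
Only $n\asymp X$ and $h\ll1$ occur, so by (\ref{RSbound}) the errors total $O(X^\epsilon)$.

\section{Using the pair correlation conjecture}

We begin by writing out the off-diagonal term in degree one. Let $L,M$ come from primitive characters $\chi,\chi'$, and let $q$ be the least common multiple of their conductors. For $h\ne0$, the Hardy--Littlewood density of $\Lambda_L(n+h)\overline{\Lambda_M(n)}$ is
$$\mathfrak S_{L,M}(h)=P(h)\sum_{(k,q)=1}\frac{\mu^2(k)}{\varphi(k)^2}\sum_{e\mid(k,h)}e\,\mu\Bigl(\frac ke\Bigr),$$
where
$$P(h)=\frac q{\varphi(q)^2}\sum_{\substack{n\bmod q\\(n(n+h),q)=1}}\chi(n+h)\overline{\chi'(n)}.$$
In particular $\mathfrak S_{\zeta,\zeta}=\mathfrak S$. The terms with difference $h$ are expected to contribute
$$\mathfrak S_{L,M}(h)\int_0^\infty x^{-1-\eta}e^{-ith/x}dx=\mathfrak S_{L,M}(h)\Gamma(\eta)(ith)^{-\eta}$$
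to (\ref{K}). Accordingly one defines, by analytic continuation,
\begin{equation}
\label{Xi}
\Xi_{L,M}(\eta)=\Gamma(\eta)\bigl(e^{-i\pi\eta/2}D_+(\eta)+e^{i\pi\eta/2}D_-(\eta)\bigr),\qquad D_\pm(\eta)=\sum_{h\ge1}\frac{\mathfrak S_{L,M}(\pm h)}{h^\eta}.
\end{equation}
When $d\ge2$ we put $\mathfrak S_{L,M}=0$.

\begin{lemma}
\label{lemma7}
The functions $D_\pm(\eta)-m_Lm_M/(\eta-1)$ are holomorphic for $\Re\eta>0$, with polynomial growth in closed vertical strips. For $L=M=\zeta$, formula (\ref{PC}) for all $f\in\mathcal A_\delta$ is equivalent to (\ref{BK}) for all even $f\in\mathcal A_\delta$.
\end{lemma}

Proof: For $\Re\eta>1$,
$$D_\pm(\eta)=\sum_{(k,q)=1}\frac{\mu^2(k)}{\varphi(k)^2}\sum_{e\mid k}\mu\Bigl(\frac ke\Bigr)e^{1-\eta}\sum_{j\ge1}\frac{P(\pm ej)}{j^\eta}.$$
Since $(e,q)=1$, the sequence $P(\pm ej)$ is one of finitely many periodic sequences in $j$, each of mean $m_Lm_M$. Its Dirichlet series is a combination of Hurwitz zeta functions, with residue $m_Lm_M$ at $\eta=1$. The sums over $k$ and $e$ converge absolutely for $\Re\eta>0$, and only $k=1$ contributes to the residue. This proves the first assertion.

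For $L=M=\zeta$ we get
$$D_\pm(\eta)=\zeta(\eta)\prod_p\Bigl(1+\frac{p^{1-\eta}-1}{(p-1)^2}\Bigr)=\zeta(\eta)\zeta(1+\eta)A(\eta).$$
By the functional equation, $\Xi_{\zeta,\zeta}(\eta)=(2\pi)^\eta\zeta(1-\eta)\zeta(1+\eta)A(\eta)$. The first two terms of $K$ add up to $\sum\Lambda(n)^2n^{-1-\eta}$, so $K_{\zeta,\zeta}=K$.

For odd $f$, the sum and the main term in (\ref{PC}) both vanish. For even $f$, move the line $\Re\eta=c$ to the imaginary axis, up to which $K$ has polynomial growth. Since $A(\eta)=1+O(\eta^2)$, the only singularity met is a simple pole at $\eta=0$ with residue $\ell(t)$. The half residues give the term $2\pi f(0)\ell(t)$ of (\ref{BK}), and the principal values give the term with $2\Re K$. The range $0<t<1$ contributes $O(1)$, because
\begin{equation}
\label{ReK}
\Re K(t,ir)\ll(1+\ell(t)^2)(1+|r|).
\end{equation}
For $|r|\le1$ this follows from $\Re K(t,ir)=(\cos(r\ell(t))-1)/r^2+O(1)$, and for $|r|>1$ from the classical bounds on the line $\Re s=1$.

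\begin{lemma}
\label{lemma8}
Assume $\PC_\vartheta(L,M)$, where $0\le\vartheta<1$, and $\vartheta\ge1/2$ if $d\ge2$. Then
$$R(L,M)=\Phi(0)C_{L,M}(0)+X\tilde V(1)\Bigl(\sum_{h\ne0}\mathfrak S_{L,M}(h)\Phi(h)-m_Lm_Ma^2\Bigr)+O(X^{\vartheta+4\epsilon}).$$
\end{lemma}

Proof: For each $T\ge1$, the error in (\ref{PC}) divided by $T^{\vartheta+\epsilon}$ is a continuous linear functional on the Fr\'echet space $\mathcal A_\epsilon$. These functionals are pointwise bounded. By the Banach--Steinhaus theorem there is a $k$ such that the error is $O(\|f\|_kT^{\vartheta+\epsilon})$, uniformly in $f$ and $T$.

Put $f_T(r)=-\partial_TF(T,ir)$. Then
$$\Sigma(L,M)=\int_0^\infty\sum_{0<\gamma_L,\gamma_M\le T}f_T(\gamma_L-\gamma_M)\,dT,$$
and (\ref{F1}) gives $\|f_T\|_k\ll X^{\epsilon-1}(1+T/X)^{-\nu}$. The range $T<1$ contributes $O(1)$. For $T\ge1$ we apply (\ref{PC}) and interchange the integrals over $t$ and $T$. This gives
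$$\Sigma(L,M)=\frac1{4\pi^2}(\Sigma_1+\Sigma_2+\Sigma_3)+O(X^{\vartheta+2\epsilon}),$$
where, with $\eta=c+ir$,
\begin{align*}
\Sigma_1&=\int_1^\infty\ell_L(t)\ell_M(t)\int_{\mathbb R}F(t,ir)\,dr\,dt,\\
\Sigma_2&=\int_1^\infty\!\!\int_{\mathbb R}F(t,\eta)K_{L,M}(t,\eta)\,dr\,dt,\\
\Sigma_3&=\int_1^\infty\!\!\int_{\mathbb R}F(t,-\eta)K_{M,L}(t,\eta)\,dr\,dt.
\end{align*}
By Cauchy's theorem, $c$ may now be chosen anywhere in $(0,1/2)$, separately for each of the two terms of (\ref{K}).

Since $V(x/X)=0$ for $x\le1$, formula (\ref{F2}) with $x=1$ gives $\Sigma_1=0$. With $x=1/n$ it shows that the Dirichlet series contributes nothing to $\Sigma_3$. In the rest of $\Sigma_3$ take $c=1/2-\epsilon$. Then
$$\Sigma_3\ll X^{-c}\int_1^\infty t^{-c}(1+t/X)^{-\nu}dt\ll X^{2\epsilon}.$$

By (\ref{F2}), (\ref{PhiW}) and (\ref{RSbound}), the Dirichlet series contributes to $\Sigma_2/4\pi^2$ the amount
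$$\frac1{2\pi}\sum_n\frac{\Lambda_L(n)\overline{\Lambda_M(n)}}nV\Bigl(\frac nX\Bigr)\int_1^\infty W\Bigl(\frac tn\Bigr)dt=\frac12\Phi(0)C_{L,M}(0)+O(X^\epsilon).$$
The term $\overline{\Sigma(\overline L,\overline M)}$ supplies the other half of $\Phi(0)C_{L,M}(0)$.

It remains to treat the part of $\Sigma_2$ containing $\Xi_{L,M}$. If $d\ge2$, take $c=1/2-\epsilon$. This part is then
$$\ll X^c\int_1^\infty t^{-2c}(1+t/X)^{-\nu}dt\ll X^{1/2+\epsilon},$$
which proves the lemma in that case.

If $d=1$, take $c=\epsilon$. Including the range $0<t<1$ costs $O(X^\epsilon)$, and we may then use (\ref{F3}). Since $\mathfrak S_{\overline L,\overline M}=\overline{\mathfrak S_{L,M}}$, definition (\ref{Xi}) gives
$$\Xi_{L,M}(\eta)+\overline{\Xi_{\overline L,\overline M}(\overline\eta)}=2\Gamma(\eta)\cos\Bigl(\frac{\pi\eta}2\Bigr)\bigl(D_+(\eta)+D_-(\eta)\bigr).$$
So, by (\ref{PhiW}), the total contribution to $R(L,M)$ is
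$$\frac{X\tilde V(1)}{2\pi i}\int_{(c)}\tilde\Phi(\eta)\bigl(D_+(\eta)+D_-(\eta)\bigr)d\eta+O(X^\epsilon).$$
Move the line to $\Re\eta=2$, using Lemma \ref{lemma7} and the rapid decay of $\tilde\Phi$. Apart from the factor $X\tilde V(1)$, the pole at $\eta=1$ gives $-2m_Lm_M\tilde\Phi(1)=-m_Lm_Ma^2$, and the new line gives $\sum_{h\ne0}\mathfrak S_{L,M}(h)\Phi(h)$. This completes the proof.

\section{Completion of the proof}

As observed in \cite{GLSS}, a non-trivial zero $\rho$ off the critical line shares its ordinate with the different zero $1-\overline\rho$. Comparing (\ref{diag}) with (\ref{count}), we see that $\PC_\vartheta(L,L)$ allows $L$ only $O(T^{\vartheta+\epsilon})$ exceptional zeros with ordinate in $[-T,T]$. This is our only use of (\ref{diag}).

So in each case below Lemma \ref{lemma5} applies with $\kappa=\vartheta$. Together with Lemmas \ref{lemma6} and \ref{lemma8}, it shows that $\PC_\vartheta(L,M)$ implies
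\begin{equation}
\label{main}
\begin{split}
\langle B_L,B_M\rangle&+a^2\bigl(m_ME_L+m_L\overline{E_M}\bigr)\\
&=\sum_{h\ne0}\Phi(h)\bigl(C_{L,M}(h)-\mathfrak S_{L,M}(h)X\tilde V(1)\bigr)+O(X^{\vartheta+4\epsilon}).
\end{split}
\end{equation}
Now choose $\phi$ supported in $[0,1/2]$, with $a=1$. Then $\Phi(h)=0$ for every integer $h\ne0$, and
\begin{equation}
\label{key}
\langle B_L,B_M\rangle+m_ME_L+m_L\overline{E_M}=O(X^{\vartheta+4\epsilon}).
\end{equation}

To pass from $E_L=E_L(X)$ to the zeros, take $V$ supported in $[1,2]$. Then, for $\Re s>1$,
\begin{equation}
\label{mellin}
\int_1^\infty E_L(X)X^{-s-1}dX=-\frac{L'}L(s)\tilde V(s)-\frac{m_L\tilde V(1)}{s-1}.
\end{equation}
Given any $\rho$, a non-zero $V\ge0$ of sufficiently small support has $\tilde V(\rho)\ne0$. So if the integral converges for $\Re s>\sigma_0$ for every such $V$, then $\Theta_L\le\sigma_0$.

\bigskip

Proof of Theorem \ref{theorem3}: Take $\mathcal L=\{\zeta\}$. Then (\ref{key}) reads
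\begin{equation}
\label{zeta}
\|B_\zeta\|^2+2E_\zeta=O(X^{\vartheta+4\epsilon}).
\end{equation}
Hence $g(X)=CX^{\vartheta+4\epsilon}-E_\zeta(X)$ is non-negative for all $X\ge1$, if $C$ is large. By Landau's theorem \cite[Lemma 15.1]{MV}, the abscissa of convergence of $\int_1^\infty g(X)X^{-s-1}dX$, if finite, is a singularity of that function. As $\zeta$ has no positive real zero, (\ref{mellin}) shows that there is no singularity at a real $s>\vartheta+4\epsilon$. So the integral in (\ref{mellin}) converges for $\Re s>\vartheta+4\epsilon$. Letting $\epsilon\to0$, we get $\Theta_\zeta\le\vartheta$.

The explicit formula now gives $E_\zeta=-\sum_\rho\tilde V(\rho)X^\rho+O(1)\ll X^\vartheta$. By (\ref{zeta}),
\begin{equation}
\label{Bsmall}
\|B_\zeta\|^2\ll X^{\vartheta+4\epsilon}
\end{equation}
for every non-negative $V\in C_c^\infty(0,\infty)$.

Fix $h\ge1$ and apply (\ref{main}) with $\phi(v)+\phi(v-h)$ in place of $\phi(v)$. The bad zeros are unchanged, so $B_\zeta(y)$ becomes $B_\zeta(y)+B_\zeta(y+h)$. By (\ref{Bsmall}), applied with a larger weight $V$, the left side of (\ref{main}) is $O(X^{\vartheta+4\epsilon})$. On the right only the differences $\pm h$ survive, each with weight $\int\phi^2>0$. Since $\mathfrak S$ is even and $C_{\zeta,\zeta}(-h)=C_{\zeta,\zeta}(h)+O(X^\epsilon)$, the theorem follows.

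\bigskip

Proof of Theorem \ref{theorem2}: Here $\vartheta=1/2$ and $m_L=0$. If $\PC(L,L)$ holds, then (\ref{key}) gives
\begin{equation}
\label{BL}
\|B_L\|^2\ll X^{1/2+4\epsilon}.
\end{equation}

For (a), take $\mathcal L=\{L\}$. Since $I_1=1$, Lemma \ref{lemma4} with $s'=1$ gives $\langle G_L,1\rangle\ll X^{1/2}$. By Lemmas \ref{lemma2} and \ref{lemma6} and the Cauchy--Schwarz inequality,
$$E_L\ll X^{1/2}+X^{1/2}\|B_L\|\ll X^{3/4+2\epsilon}.$$
Thus $\Theta_L\le3/4$.

For (b), take $\mathcal L=\{\zeta,L\}$. For the pair $(L,\zeta)$, formula (\ref{key}) reads
\begin{equation}
\label{cross}
E_L=-\langle B_L,B_\zeta\rangle+O(X^{1/2+4\epsilon}).
\end{equation}
Suppose first that $\PC(L,L)$ holds. Since $\Theta_\zeta=1/2$, the bound (\ref{BB}) gives $\|B_\zeta\|^2\ll X^{1/2+4\epsilon}$. With (\ref{BL}), (\ref{cross}) and the Cauchy--Schwarz inequality, this yields $E_L\ll X^{1/2+4\epsilon}$. Hence $\Theta_L=1/2$.

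Suppose instead that $L$ has $O(T^\kappa)$ exceptional zeros, where $0\le\kappa<1/2$. Then (\ref{BB}) and (\ref{cross}) give
$$E_L\ll X^{\Theta_L-(1/2-\kappa)+4\epsilon}+X^{1/2+4\epsilon}.$$
Therefore $\Theta_L\le\max(\Theta_L-(\frac12-\kappa),\frac12)$, and again $\Theta_L=1/2$. By the symmetry of the zeros, (b) follows in both cases.

\bigskip

Proof of Theorem \ref{theorem1}: Theorem \ref{theorem3} with $\vartheta=1/2$ gives {\bf RH} for $\zeta$. If $L\ne\zeta$, apply Theorem \ref{theorem2}(b).

\bigskip

Note: Apart from the count of exceptional zeros, Theorem \ref{theorem1} uses the conjecture only through Lemma \ref{lemma8} with $\phi$ supported in $[0,1/2]$. That estimate is also necessary. Indeed, if $\zeta$ and $L$ satisfy the Riemann Hypothesis, then $E_\zeta,E_L\ll X^{1/2}$, and the estimate follows from Lemma \ref{lemma5} with $\kappa=0$ and Lemma \ref{lemma6}.

\section{The second moment of $S(t+h)-S(t)$}

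We prove Theorem \ref{theorem4} by showing that its hypothesis implies $\PC_\vartheta(\zeta,\zeta)$. The first step follows Gallagher and Mueller \cite{GaM}.

Let $N(t)$ count the zeros with $0<\gamma\le t$, and put $f_h(r)=\max(h-|r|,0)$. On opening the square,
$$\int_0^T\bigl(N(t+h)-N(t)\bigr)^2dt=\sum_{0<\gamma,\gamma'\le T}f_h(\gamma-\gamma')+O\bigl(h(1+h)^2\log^2(T+h)\bigr).$$
The error comes from the pairs lying in $[0,h]$ or in $[T-h,T+h]$, each of which contributes at most $h$.

Away from the ordinates, $N(t)=\theta(t)/\pi+1+S(t)$, where $\theta$ is the Riemann--Siegel theta function. By Stirling's formula, $u(t)=(\theta(t+h)-\theta(t))/\pi$ satisfies
$$u(t)=\frac{h\ell(t)}{2\pi}+O\Bigl(h(1+h)\log\Bigl(1+\frac1t\Bigr)\Bigr),\qquad u'(t)\ll\frac h{1+t}.$$
Since $S(t)\ll\log(t+2)$, we have $\int_0^t(S(v+h)-S(v))\,dv\ll h\log(t+h+2)$. We expand $(u(t)+S(t+h)-S(t))^2$ and integrate the cross term by parts. The result is
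\begin{equation*}
\begin{split}
\sum_{0<\gamma,\gamma'\le T}f_h(\gamma-\gamma')={}&\frac{h^2}{4\pi^2}\int_0^T\ell(t)^2dt+\int_0^T|S(t+h)-S(t)|^2dt\\
&+O\bigl(h(1+h)^4\log^2T\bigr).
\end{split}
\end{equation*}
So the hypothesis gives (\ref{BK}) for $f=f_h$, with error $O(h(1+h)^{C'}T^{\vartheta+\epsilon})$ uniformly in $h$, where $C'=\max(C,4)$.

If $f\in\mathcal A_\delta$ is even, then $f''$ decreases rapidly on $\mathbb R$ and $f(r)=\int_0^\infty f''(h)f_h(r)\,dh$. Integrating against $f''(h)$, as (\ref{ReK}) permits, we obtain (\ref{BK}) for $f$. By Lemma \ref{lemma7} this gives (\ref{PC}). Finally, divide the formula for $f_h$ by $h$ and let $h\to0$ with $T$ fixed. This gives (\ref{diag}), and Theorem \ref{theorem4} is proved.

\end{document}
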